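# A Short Proof of the Identifiability Bounds for Mixture Models with Grouped Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vandermeulen and Saitenmacher showed that a mixture of $m$ probability measures, any $k$ of which are linearly independent, is identifiable from groups of $n$ samples when $2m-1\le (k-1)n$. They also gave a bound for the stronger property of determinedness. We derive both results from one inequality, proved by a short induction on $n$. The argument uses only finite-dimensional linear algebra and does not invoke Kruskal's theorem. It also improves the determinedness bound to $m\le (k-1)\lfloor n/2\rfloor$, which we show is optimal for every $n$.

## 1 Introduction

A finite mixture model generates data by picking one of $m$ probability measures at random and then sampling from it. The distribution of a single observation rarely determines these measures. One remedy is to restrict them to a parametric family. Another is to observe *groups* of $n$ samples that share a component, and to ask how large $n$ must be.

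Vandermeulen and Scott (2019) answered this question for arbitrary components and for linearly independent components. Vandermeulen and Saitenmacher (2024) interpolated between the two cases by assuming that any $k$ components are linearly independent. Their proof of identifiability embeds the measures in a Hilbert space, bounds the Kruskal ranks of tensor powers, and applies Kruskal's theorem after a case analysis on $n$ modulo 3. Their proof of determinedness is a separate and longer induction.

In this paper we obtain both theorems from a lower bound on the number of terms in a linear relation among $n$th tensor powers. Suppose that at least half of the terms come from the true mixture. We find a linear functional that removes at least $k-1$ terms and leaves the true mixture with a strict majority of the rest. Applying it to one tensor factor lowers $n$ by one, and at $n=2$ a dimension count finishes the argument. Identifiability follows from this bound at order $n$, and determinedness follows from it at order $\lfloor n/2\rfloor$.

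## 2 Background

We first fix notation and then list the known bounds.

### 2.1 Problem Setting

Fix a measurable space $(\Omega,\mathcal F)$. We regard probability measures on it as vectors in the real vector space of finite signed measures. A *mixture of measures* is a measure
$$\mathscr P=\sum_{i=1}^m a_i\delta_{\mu_i},$$
where the *components* $\mu_1,\dots,\mu_m$ are distinct probability measures and the weights $a_i$ are positive and sum to one. A group of $n$ independent samples from one randomly chosen component has distribution
$$V_n(\mathscr P)=\sum_{i=1}^m a_i\mu_i^{\times n}.$$

**Definition 2.1.** A mixture $\mathscr P$ with $m$ components is *$n$-identifiable* if $V_n(\mathscr Q)=V_n(\mathscr P)$ implies $\mathscr Q=\mathscr P$ for all mixtures $\mathscr Q$ with at most $m$ components. It is *$n$-determined* if the implication holds for all mixtures $\mathscr Q$.

**Definition 2.2.** A finite set of vectors is *$k$-independent* if each of its subsets with at most $k$ elements is linearly independent.

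For sets of at least $k$ vectors this is the usual definition. The wording "at most" makes the property pass to all subsets.

### 2.2 Previous Results

Table 1 lists the results of Vandermeulen and Saitenmacher, as stated in arXiv:2207.11164. They concern mixtures with $m$ components that are $k$-independent, where $2\le k\le m$. None of them is used in our proofs.

| Condition | Conclusion | Their theorem |
|---|---|---|
| $2m-1\le (k-1)n$ | every such mixture is $n$-identifiable | 4.1 |
| $n$ even and $2m-2\le (k-1)(n-1)$ | every such mixture is $n$-determined | 4.2 |
| $2m-1>(k-1)n$ | some such mixture is not $n$-identifiable | 4.3 |
| $2m>(k-1)n$ | some such mixture is not $n$-determined | 4.4 |

*Table 1: Previous bounds.*

## 3 Related Work

The bound $n\ge 2m-1$ goes back to the work of Teicher (1963) on binomial mixtures. Allman et al. (2009) approached the identifiability of latent variable models through the uniqueness theorem of Kruskal (1977), which Sidiropoulos and Bro (2000) had extended to tensors of higher order.

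Kruskal's theorem now has several proofs:

- Stegeman and Sidiropoulos (2007) and Landsberg (2009) streamline the original route through Kruskal's permutation lemma.
- Rhodes (2010) combines simultaneous diagonalization with an induction on the rank.
- Lovitz and Petrov (2023) prove a more general splitting theorem using ear decompositions of matroids.
- Blomenhofer and Lovitz (2026) use the irreducible components of contraction varieties and two combinatorial lemmas.
- Sivan (2026) uses a formula of Lovász on generic sections and a spectral argument.

These proofs cover tensors that need not be symmetric. Ours treats only the symmetric case, which is the one that grouped samples produce.

Our argument is closest to Kruskal's. The proof of Lemma 5.2 is a variant of the counting step in his permutation lemma, and contracting with a functional before counting ranks is also his idea. The inequality in Proposition 5.1 is not new, since it can be deduced from the splitting theorem of Lovitz and Petrov. The case that we use for determinedness is essentially Theorem 3.2 of Ha and Kye (2015), and its quadratic version is classical (Harris, 1992, Theorem 1.4). The use of squares to locate the components of a competing mixture appears in both Vandermeulen and Scott (2019) and Vandermeulen and Saitenmacher (2024). Our lower bounds use points on a moment curve, as do the examples in those papers and in Derksen (2013).

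Our contribution to the proof is the observation that a strict majority can be carried through an induction on the order. This removes the need to estimate Kruskal ranks of tensor powers, to group the factors into three blocks, or to reconstruct a competing decomposition. It also lets one statement serve both theorems. We have not found the exact determinedness threshold in earlier work.

## 4 Main Results

Throughout this section $2\le k\le m$ and $n\ge1$. The first theorem is the identifiability theorem of Vandermeulen and Saitenmacher, and the second strengthens their determinedness theorem.

**Theorem 4.1.** *If $2m-1\le (k-1)n$, then every mixture of measures whose $m$ components are $k$-independent is $n$-identifiable.*

**Theorem 4.2.** *If $m\le (k-1)\lfloor n/2\rfloor$, then every mixture of measures whose $m$ components are $k$-independent is $n$-determined.*

Neither inequality can be relaxed, even on a sample space with $k$ points.

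**Theorem 4.3.** *If $2m-1>(k-1)n$, then some mixture of measures whose $m$ components are $k$-independent is not $n$-identifiable.*

**Theorem 4.4.** *If $m>(k-1)\lfloor n/2\rfloor$, then some mixture of measures whose $m$ components are $k$-independent is not $n$-determined.*

### 4.1 Comparison to Previous Results

Theorems 4.1 and 4.3 are the first and third rows of Table 1.

Theorem 4.2 implies the second row. Indeed, the condition $2m-2\le(k-1)(n-1)$ is the same as $2m\le (k-1)n-(k-3)$. For $k\ge3$ this gives $2m\le(k-1)n$. For $k=2$ it gives $2m\le n+1$, and hence $2m\le n$ because $n$ is even.

Theorem 4.4 agrees with the fourth row for even $n$ and strengthens it for odd $n$. Together, Theorems 4.2 and 4.4 close the gap between the second and fourth rows.

### 4.2 Applications

In a topic model with one topic per document, $n$ is the number of words in a document. If the $m$ topics are $k$-independent, then $2\lceil m/(k-1)\rceil$ words suffice to rule out every other finite topic model, and no smaller number suffices in general. For example, with $m=100$ and $k=51$ four words are enough, whereas the second row of Table 1 requires six.

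## 5 Proofs

We prove Theorems 4.1 and 4.2 here and give the examples for Theorems 4.3 and 4.4 in Appendix A. All tensor products are algebraic tensor products of finite-dimensional real vector spaces.

The first lemma passes from product measures to tensors.

**Lemma 5.1.** *Let $\gamma_1,\dots,\gamma_s$ be probability measures with span $W$. If $\sum_i c_i\gamma_i^{\times n}=0$, then $\sum_i c_i\gamma_i^{\otimes q}=0$ in $W^{\otimes q}$ for every $1\le q\le n$.*

**Proof.** The functionals $e_A(\gamma)=\gamma(A)$, for $A\in\mathcal F$, have no common zero in $W$ other than $0$, so they span $W^*$. Hence the functionals $e_{A_1}\otimes\cdots\otimes e_{A_q}$ span the dual of $W^{\otimes q}$. Each of them sends $\sum_i c_i\gamma_i^{\otimes q}$ to
$$\sum_i c_i\gamma_i^{\times n}(A_1\times\cdots\times A_q\times\Omega^{n-q})=0.\qquad\blacksquare$$

In the next two statements, $Z$ is a finite nonempty set of nonzero vectors, no two of them proportional. It is the disjoint union of sets $P$ and $Q$, and $W$ is its span. Distinct probability measures are never proportional, since each has total mass one.

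**Lemma 5.2.** *If $|P|\ge|Q|$, then some linear functional on $W$ vanishes at $\dim W-1$ or more points of $Z$ and is nonzero at more points of $P$ than of $Q$.*

**Proof.** Call a subspace $F$ *good* if it is spanned by points of $Z$ and $|P\setminus F|>|Q\setminus F|$. The line through any point of $Q$ is good, and if $Q$ is empty then $\{0\}$ is good. Let $F$ be a good subspace of largest dimension. Divide the points $x\in Z\setminus F$ into classes according to the subspace $F+\mathbb Rx$.

Suppose there are at least two classes. We can then discard one class so that $P$ keeps a strict majority among the remaining points of $Z\setminus F$: discard a class in which $P$ lacks a strict majority if there is one, and any class otherwise. For $x$ in the discarded class, $F+\mathbb Rx$ is a larger good subspace, which is a contradiction.

So there is exactly one class, and $F$ is a hyperplane in $W$. As $F$ is spanned by points of $Z$, it contains at least $\dim W-1$ of them. Take a functional with kernel $F$. $\blacksquare$

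Both theorems rest on the following inequality.

**Proposition 5.1.** *Let $P$ be $k$-independent, and suppose that*
$$\sum_{x\in Z}c_x\,x^{\otimes n}=0\qquad\text{with every }c_x\ne0.$$
*If $n\ge2$ and $|P|>|Q|$, or if $n\ge3$ and $|P|=|Q|$, then $|Z|\ge (k-1)n+2$.*

**Proof.** We use induction on $n$. Put $d=\dim W$, and note that $d\ge k$ whenever $P$ has at least $k$ points or is linearly dependent.

*Base step: $n=2$.* Choose a basis of $W$. Let $A$ be the $d\times|Z|$ matrix whose columns are the points of $Z$, and let $C=\operatorname{diag}(c_x)$. The relation says that $ACA^{T}=0$. The column space of $CA^T$ has dimension $d$ and lies in $\ker A$, which has dimension $|Z|-d$. Therefore
$$2d\le|Z|<2|P|.$$
So $P$ is linearly dependent, which gives $d\ge k$ and $|Z|\ge2k$.

*Induction step: $n\ge3$.* Take $f$ from Lemma 5.2 and let $Z'=\{x\in Z:f(x)\ne0\}$. Applying $f$ to the last tensor factor gives
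$$\sum_{x\in Z'}c_xf(x)\,x^{\otimes(n-1)}=0.$$
All coefficients here are nonzero, and more than half of $Z'$ lies in $P$. By the induction hypothesis,
$$|Z'|\ge(k-1)(n-1)+2\ge2k.$$
In particular $|P|>k$, so $d\ge k$. Thus $f$ vanishes at $k-1$ or more points of $Z$, and $|Z|\ge|Z'|+k-1\ge(k-1)n+2$. $\blacksquare$

We now deduce the two theorems. In both proofs $\mathscr P=\sum_{i=1}^m a_i\delta_{\mu_i}$ has $k$-independent components, and $\mathscr Q=\sum_{j=1}^l b_j\delta_{\nu_j}$ is a mixture with $V_n(\mathscr Q)=V_n(\mathscr P)$. Lemma 5.1 gives
$$\sum_{i=1}^m a_i\mu_i^{\otimes q}=\sum_{j=1}^l b_j\nu_j^{\otimes q}\qquad(1\le q\le n).\tag{1}$$

**Proof of Theorem 4.1.** Since $k\le m$, the hypothesis forces $n\ge3$. Suppose that $l\le m$ and $\mathscr Q\ne\mathscr P$. Let $Z$ be the set of measures to which $\mathscr P$ and $\mathscr Q$ give different weights. Put $P=Z\cap\{\mu_1,\dots,\mu_m\}$ and $Q=Z\setminus P$. If the two mixtures have $s$ components in common, then
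$$|Q|=l-s\le m-s\le|P|.$$
Collecting terms in (1) with $q=n$ gives a relation on $Z$ with nonzero coefficients. Proposition 5.1 yields $2m\ge|Z|\ge(k-1)n+2$, contrary to the hypothesis. $\blacksquare$

**Proof of Theorem 4.2.** Put $t=\lfloor n/2\rfloor$. From $k\le m\le(k-1)t$ we get $t\ge2$. Let $g$ be any linear functional that vanishes at $\mu_1^{\otimes t},\dots,\mu_m^{\otimes t}$. Applying $g\otimes g$ to (1) with $q=2t$ gives
$$0=\sum_{j=1}^l b_j\,g(\nu_j^{\otimes t})^2.$$
As the $b_j$ are positive, $g$ vanishes at every $\nu_j^{\otimes t}$. So each $\nu_j^{\otimes t}$ is a linear combination of $\mu_1^{\otimes t},\dots,\mu_m^{\otimes t}$.

Suppose that some $\nu_j$ is not a component of $\mathscr P$. Put $Q=\{\nu_j\}$, and let $P$ consist of the $\mu_i$ that have a nonzero coefficient in such a combination. Then $|P|\ge2$, because tensor powers of nonproportional vectors are not proportional. Proposition 5.1 at order $t$ yields $m+1\ge(k-1)t+2$, contrary to the hypothesis.

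Hence every $\nu_j$ is a component of $\mathscr P$, and $l\le m$. Since $2m\le(k-1)n$, Theorem 4.1 gives $\mathscr Q=\mathscr P$. $\blacksquare$

## References

E. S. Allman, C. Matias, and J. A. Rhodes. Identifiability of parameters in latent structure models with many observed variables. *Annals of Statistics*, 37(6A):3099–3132, 2009.

A. Taveira Blomenhofer and B. Lovitz. Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew decompositions. arXiv:2608.21562, 2026.

H. Derksen. Kruskal's uniqueness inequality is sharp. *Linear Algebra and its Applications*, 438(2):708–712, 2013.

K.-C. Ha and S.-H. Kye. Multi-partite separable states with unique decompositions and construction of three qubit entanglement with positive partial transpose. *Journal of Physics A*, 48:045303, 2015. arXiv:1402.5813.

J. Harris. *Algebraic Geometry: A First Course*. Springer, 1992.

J. B. Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra and its Applications*, 18(2):95–138, 1977.

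J. M. Landsberg. Kruskal's theorem. arXiv:0902.0543, 2009.

B. Lovitz and F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. *Forum of Mathematics, Sigma*, 11:e27, 2023. arXiv:2103.15633.

J. A. Rhodes. A concise proof of Kruskal's theorem on tensor decomposition. *Linear Algebra and its Applications*, 432(7):1818–1824, 2010.

N. D. Sidiropoulos and R. Bro. On the uniqueness of multilinear decomposition of $N$-way arrays. *Journal of Chemometrics*, 14(3):229–239, 2000.

S. Sivan. Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz–Petrov generalization. arXiv:2609.13693, 2026.

A. Stegeman and N. D. Sidiropoulos. On Kruskal's uniqueness condition for the Candecomp/Parafac decomposition. *Linear Algebra and its Applications*, 420:540–552, 2007.

H. Teicher. Identifiability of finite mixtures. *Annals of Mathematical Statistics*, 34(4):1265–1269, 1963.

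R. A. Vandermeulen and R. Saitenmacher. Generalized identifiability bounds for mixture models with grouped samples. *IEEE Transactions on Information Theory*, 70(4):2746–2758, 2024. arXiv:2207.11164.

R. A. Vandermeulen and C. D. Scott. An operator theoretic approach to nonparametric mixture models. *Annals of Statistics*, 47(5):2704–2733, 2019.

## Appendix A. Proofs of the Lower Bounds

Both lower bounds come from one finite difference identity.

**Lemma A.1.** *Let $k\ge2$, $n\ge 1$ and $N>(k-1)n$. Let $h$ be a real polynomial of degree less than $k$ with no zero in $\{0,\dots,N\}$. Then there are distinct, $k$-independent probability measures $\gamma_0,\dots,\gamma_N$ on $\{1,\dots,k\}$ such that*
$$\sum_{j=0}^N(-1)^j\binom Nj h(j)^n\,\gamma_j^{\times n}=0.\tag{2}$$

**Proof.** Extend $h$ to a basis $h,g_1,\dots,g_{k-1}$ of the polynomials of degree less than $k$, and put $g_k=-(g_1+\dots+g_{k-1})$. For $\varepsilon>0$, the polynomials $h_i=h/k+\varepsilon g_i$ sum to $h$ and form a basis of the same space. For small $\varepsilon$, the formula
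$$\gamma_j(\{i\})=h_i(j)/h(j)$$
therefore defines probability measures.

Suppose that $\sum_{j\in J}\lambda_j\gamma_j=0$ with $|J|\le k$. Then $\sum_{j\in J}\lambda_ju(j)/h(j)=0$ for every polynomial $u$ of degree less than $k$, and interpolation shows that every $\lambda_j$ is zero. So the $\gamma_j$ are distinct and $k$-independent.

The left side of (2) assigns to the point $(i_1,\dots,i_n)$ the mass $\sum_j(-1)^j\binom Nj u(j)$, where $u=h_{i_1}\cdots h_{i_n}$. Up to sign this is the $N$th finite difference of a polynomial of degree less than $N$, so it is zero. $\blacksquare$

The coefficients in (2) are nonzero, and evaluating on the whole space shows that they sum to zero. We may therefore separate the positive terms from the negative terms and divide by their common total. This gives two different mixtures of measures with the same image under $V_n$, each having $k$-independent components.

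**Proof of Theorem 4.3.** Take $h=1$ and $N=2m-1$. The signs in (2) alternate, so each of the two mixtures has $m$ components. $\blacksquare$

**Proof of Theorem 4.4.** Increasing an even $n$ by one does not change the hypothesis, and equality under $V_{n+1}$ implies equality under $V_n$ by taking marginals. So we may assume that $n=2t+1$ and $m\ge(k-1)t+1$. Take
$$N=2m+k-2>(k-1)n,\qquad h(x)=\prod_{i=1}^{k-1}\left(x-i+\tfrac12\right).$$
The sign of $h(j)$ is $(-1)^{k-1-j}$ for $0\le j\le k-1$, and $h(j)>0$ for $j\ge k$. Since $n$ is odd, the $j$th coefficient in (2) has sign $(-1)^{k-1}$ for $j\le k-1$ and sign $(-1)^j$ for $j\ge k$.

The coefficients of sign $(-1)^k$ are thus those with $j=k,k+2,\dots,k+2m-2$. They define a mixture with exactly $m$ components, and this mixture is not $n$-determined. $\blacksquare$
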